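\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\title[The monopole-dimer model on grid graphs]{A short proof of the product formula for the monopole-dimer model on grid graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The monopole-dimer model counts, with signs, the coverings of a graph by even loops and isolated vertices. Arora and Ayyer (\emph{Comb. Theory}, 2023) defined it on Cartesian products of plane graphs, wrote its partition function as a determinant, and evaluated this determinant for grids of every dimension. We give short, self-contained proofs of these results. The product formula for grids follows, for all dimensions and side lengths at once, on multiplying the matrix by its transpose. We also prove in a few lines their theorem that all cycle decompositions of a bipartite plane multigraph have the same sign.
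\end{abstract}

\maketitle

\section{Introduction}

The \emph{dimer model} is concerned with the weighted count of perfect matchings of a graph. On a plane graph this count is a Pfaffian, by a theorem of Kasteleyn~\cite{Kas63}. On the $m\times n$ grid with even sides and edge weights $a$ and $b$ in the two directions, it was found by Kasteleyn~\cite{Kas61} and by Temperley and Fisher~\cite{Fis61,TF61} to be
\begin{equation}\label{eq:dimer}
\prod_{i=1}^{m/2}\prod_{j=1}^{n/2}\left(4a^2\cos^2\frac{i\pi}{m+1}+4b^2\cos^2\frac{j\pi}{n+1}\right).
\end{equation}

Ayyer~\cite{Ayy15} introduced the \emph{monopole-dimer model} on plane graphs, in which vertices may be left uncovered and configurations carry signs. Arora and Ayyer~\cite{AA23} extended it to Cartesian products of plane graphs. They showed that its partition function is a determinant $\det\mathcal K$, and from this they obtained an analogue of \eqref{eq:dimer} for grids of any dimension $d$. Their evaluation follows Hammersley and Menon~\cite{HM70}. The vertices are listed in a snake-like order, $\mathcal K$ is conjugated by a tensor product of sine transforms, and the result is split into blocks one dimension at a time, with cases for odd and even sides. Arora~\cite{Aro24} later used the same method for other boundary conditions.

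Our purpose is to show that none of this block reduction is needed. Write $\mathcal K=xI+A_1+\dots+A_d$, where $A_s$ accounts for the edges in direction $s$. The matrices $A_s$ are skew-symmetric and anticommute, so that
\begin{equation}\label{eq:key}
\mathcal K\mathcal K^{\mathsf T}=x^2I-A_1^2-\dots-A_d^2 .
\end{equation}
Each $A_s^2$ acts on a single coordinate. The eigenvalues of the right side can therefore be read off from those of a path, and the product formula follows.

Squaring a sum of anticommuting matrices is a well-known device. The closest earlier use that we know of is by Chen, Li and Lian~\cite[Theorem~3.1]{CLL13}, who, extending work of Cui and Hou~\cite{CH13}, found in this way the skew spectrum of an oriented product of a bipartite graph with another graph. Symmetric versions appear in Huang's proof of the sensitivity conjecture~\cite{Hua19} and in~\cite{HLL20}, and the signs involved are those of staggered lattice fermions~\cite{KS81}. Our contribution is to apply the device to this model, which to our knowledge has not been done before.

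In Section~\ref{sec:pfaffian} we prove Kasteleyn's parity lemma, the only fact about plane graphs that we need. In Section~\ref{sec:model} we recall the model and prove the determinant formula \cite[Theorem~3.8]{AA23}. The ingredients here are those of~\cite{AA23,Ayy15}, but a single identity between signs now gives both the formula and the consistency of the definition. In Section~\ref{sec:bipartite} we prove the theorem on cycle decompositions \cite[Theorem~4.3]{AA23} directly from the parity lemma, in place of the original argument with three kinds of local moves and two inductions. The product formula \cite[Theorems~5.1 and~6.1]{AA23} is Theorem~\ref{thm:grid}, which is proved in Section~\ref{sec:grid}. No result of~\cite{AA23} is assumed.

\section{Pfaffian orientations}\label{sec:pfaffian}

Graphs are finite and have no self loops, and \emph{multigraphs} may have parallel edges. We write $[n]=\{1,\dots,n\}$. A walk that crosses an edge and comes straight back along it is counted as a \emph{degenerate} directed cycle, of length two. For a cycle $c$ in a plane multigraph $G$, let $|c|$ be its length and let $\chi(c)$ be the number of vertices of $G$ strictly inside it. A degenerate cycle has $\chi(c)=0$.

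\begin{definition}\label{def:pfaffian}
Let $G$ be an oriented plane multigraph. For a face $f$, let $r(f)$ be the number of edges that have $f$ on their right, and let $b(f)$ be the number of connected components of the boundary of $f$. The orientation is \emph{Pfaffian} if $r(f)\equiv b(f)\pmod 2$ for every bounded face $f$.
\end{definition}

When $G$ is connected, $b(f)=1$ and this is Kasteleyn's rule that each bounded face has an odd number of clockwise edges. Pfaffian orientations always exist. Indeed, if the condition fails at $f$, reverse the edges crossed by a path in the dual graph from $f$ to the unbounded face. This repairs $f$ and affects the parity at no other bounded face.

\begin{definition}[{\cite[Definition~3.1]{AA23}}]\label{def:sign}
The \emph{sign} of a directed cycle $c$ in a plane multigraph is
\[
\sgn(c)=\begin{cases}
(-1)^{\chi(c)} & \text{if $c$ has odd length and runs clockwise,}\\
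(-1)^{\chi(c)+1} & \text{otherwise.}
\end{cases}
\]
The sign of a family $\mathcal D$ of directed cycles is $\sgn(\mathcal D)=\prod_{c\in\mathcal D}\sgn(c)$.
\end{definition}

For a walk $W$ in any oriented multigraph, put
\[
\sigma(W)=(-1)^{\text{number of steps of $W$ against the orientation}} .
\]
Thus $\sigma(W)$ is a product with one factor for each step. The next lemma, which goes back to Kasteleyn~\cite{Kas63}, says that $\sgn$ is also such a product.

\begin{lemma}\label{lem:parity}
In a plane multigraph with a Pfaffian orientation, $\sgn(c)=\sigma(c)$ for every directed cycle $c$.
\end{lemma}

\begin{proof}
Both sides are $-1$ if $c$ is degenerate. Otherwise, suppose that $r$ edges of $c$ point clockwise and that $\varepsilon$ edges lie strictly inside $c$. With sums taken over the faces inside $c$,
\[
\sum_f r(f)=r+\varepsilon
\qquad\text{and}\qquad
\chi(c)-\varepsilon+\sum_f\bigl(2-b(f)\bigr)=1 .
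\]
The first equation counts the edges whose right side is inside $c$. The second is Euler's formula for the disc bounded by $c$, in which a face with $b(f)-1$ holes counts as $2-b(f)$. Since $r(f)\equiv b(f)$, we get $r\equiv\chi(c)+1\pmod 2$. Finally, $c$ takes $r$ steps against the orientation if it runs anticlockwise, and $|c|-r$ if it runs clockwise.
\end{proof}

\begin{remark}
The clockwise-odd rule is stated in~\cite{AA23} for the cycle surrounding a face. Definition~\ref{def:pfaffian} spells out how it must be read when the boundary of the face is more than this cycle. For instance, if a $4$-cycle encloses a single pendant or isolated vertex, then Lemma~\ref{lem:parity} and the determinant formula below both require an even number of its edges to point clockwise.
\end{remark}

\section{The model on Cartesian products of plane graphs}\label{sec:model}

Let $G_1,\dots,G_k$ be simple plane graphs, with the vertices of each labelled $1,2,\dots$. The \emph{Cartesian product} $P=G_1\square\cdots\square G_k$ has vertices $u=(u_1,\dots,u_k)$ with $u_i\in V(G_i)$. Two vertices are joined by a \emph{$G_i$-edge} if their $i$-th coordinates are adjacent in $G_i$ and all their other coordinates agree. Call a $G_i$-edge at $u$ \emph{twisted} if
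\[
(u_{i+1}-1)+\dots+(u_k-1)\quad\text{is odd.}
\]
Give $P$ arbitrary vertex weights $x(u)$ and edge weights $a_e$.

A \emph{loop} is a directed cycle of even length in $P$. The degenerate loops are the \emph{doubled edges}. The steps of a loop $\ell$ along $G_i$-edges project to a closed walk $\ell_i$ in $G_i$, which may be empty. Let $\mathcal D_i$ be any partition of the steps of $\ell_i$ into directed cycles. One such partition is found by cutting out a cycle whenever a vertex repeats. (In~\cite{AA23} a repeated edge is drawn as parallel edges that enclose no vertex, which gives the same signs.) If $\ell$ takes $t(\ell)$ steps along twisted edges, put
\begin{equation}\label{eq:loop}
\sgn(\ell)=-(-1)^{t(\ell)}\prod_{i=1}^k\sgn(\mathcal D_i),
\qquad
w(\ell)=\sgn(\ell)\prod_{e\in\ell}a_e ,
\end{equation}
where a doubled edge appears twice in the last product.

\begin{definition}[{\cite[Definition~3.7]{AA23}}]
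A \emph{monopole-dimer configuration} on $P$ is a set of vertex-disjoint loops. Its weight is the product of $w(\ell)$ over its loops and of $x(u)$ over the vertices on none of them. The \emph{partition function} $\mathcal Z_P$ is the sum of the weights of all configurations.
\end{definition}

Given orientations of the factors, the \emph{oriented Cartesian product} is $P$ with each $G_i$-edge directed as in $G_i$, except that twisted edges are reversed. Its \emph{generalised adjacency matrix} $\mathcal K_P$ has diagonal entries $x(u)$, and has $\mathcal K_P(u,v)=a_e=-\mathcal K_P(v,u)$ for each edge $e$ directed from $u$ to $v$. Its other entries are zero.

\begin{theorem}[{\cite[Theorem~3.8]{AA23}}]\label{thm:det}
The sign in \eqref{eq:loop} does not depend on the choice of $\mathcal D_1,\dots,\mathcal D_k$. For any Pfaffian orientations of $G_1,\dots,G_k$,
\[
\mathcal Z_P=\det\mathcal K_P .
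\]
In particular, the determinant is the same for all such orientations.
\end{theorem}

\begin{proof}
Fix Pfaffian orientations of the factors. A step of $\ell$ and its projection contribute opposite factors to $\sigma$ exactly when the edge is twisted. Hence, by Lemma~\ref{lem:parity},
\[
\sigma(\ell)=(-1)^{t(\ell)}\prod_{i=1}^k\sigma(\ell_i)
=(-1)^{t(\ell)}\prod_{i=1}^k\sgn(\mathcal D_i)=-\sgn(\ell).
\]
The left side does not involve the $\mathcal D_i$, which proves the first claim.

Now expand $\det\mathcal K_P$ over permutations. A fixed point $u$ contributes the factor $x(u)$. A longer cycle $c$ contributes zero unless it is a directed cycle of $P$, in which case it contributes $(-1)^{|c|-1}\sigma(c)\prod_{e\in c}a_e$. For $|c|$ even this is $w(c)$. For $|c|$ odd it changes sign when $c$ is reversed. So the permutations having an odd cycle of length at least three cancel in pairs: among these cycles, reverse the one with the lexicographically least vertex. The remaining terms are the weights of the configurations.
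\end{proof}

\section{Bipartite plane graphs}\label{sec:bipartite}

In a bipartite multigraph all cycles are even, so their signs do not depend on their directions. The proof below uses the bipartite form of Kasteleyn's signs, due to Percus~\cite{Per69}; see also~\cite[Section~3.3]{Ken09}.

\begin{theorem}\label{thm:bipartite}
Let $F$ be a multiset of edges of a bipartite plane multigraph $G$. Then all partitions of $F$ into cycles have the same sign.
\end{theorem}

\begin{proof}
Colour the two vertex classes black and white, and fix a Pfaffian orientation. Put $\tau(e)=1$ if $e$ points from black to white, and $\tau(e)=-1$ otherwise. A step along $e$ contributes $\tau(e)$ to $\sigma$ if it starts at a black vertex, and $-\tau(e)$ if it starts at a white one. Half the steps of a cycle are of each kind. So, by Lemma~\ref{lem:parity}, any partition $\mathcal D$ of $F$ into cycles satisfies
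\[
\sgn(\mathcal D)=\prod_{c\in\mathcal D}\Bigl((-1)^{|c|/2}\prod_{e\in c}\tau(e)\Bigr)=(-1)^{|F|/2}\prod_{e\in F}\tau(e). \qedhere
\]
\end{proof}

The case $F=E(G)$ is \cite[Theorem~4.3]{AA23}, and $G$ need not be connected. Taking $F$ to be the edges of $\ell_i$ gives \cite[Corollary~4.4]{AA23}: if $G_i$ is bipartite, the cycles of $\mathcal D_i$ in \eqref{eq:loop} need not follow the direction of $\ell_i$.

\section{Grid graphs in all dimensions}\label{sec:grid}

Let $P_m$ be the path with vertices $1,\dots,m$ and edges directed from $p$ to $p+1$. This orientation is Pfaffian, as there is no bounded face. We consider the oriented Cartesian product $P_{m_1}\square\cdots\square P_{m_d}$.

In~\cite{AA23}, two consecutive paths $P_m,P_n$ are treated as a single plane factor. Its vertex $(p,q)$ has label $(q-1)m+p$ for odd $q$ and $qm-p+1$ for even $q$, and its edges point towards the larger label. This makes no difference. The edges in the second direction all point forwards, and those in the first point backwards exactly when $q$ is even, so this factor is the oriented product $P_m\square P_n$. It is Pfaffian, because each unit square has one clockwise edge in the second direction and zero or two in the first. Moreover, the label of $(p,q)$ minus one has the parity of $(p-1)+(q-1)$, so the twisted edges of the other factors are unchanged. Both conventions thus give the same matrix and, by Theorem~\ref{thm:det}, the same partition function.

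\begin{theorem}[{\cite[Theorem~6.1]{AA23}}]\label{thm:grid}
Give weight $x$ to every vertex of $P_{m_1}\square\cdots\square P_{m_d}$ and weight $a_s$ to every edge in direction $s$. Let $L=\{s\in[d]: m_s\text{ is odd}\}$. For $S\subseteq L$, put
\[
T_S=\prod_{(j_s)}\Biggl(x^2+\sum_{s\notin S}4a_s^2\cos^2\frac{j_s\pi}{m_s+1}\Biggr),
\]
where the product is over all tuples $(j_s)_{s\in[d]\setminus S}$ with $1\le j_s\le\lfloor m_s/2\rfloor$. Then the partition function is
\begin{equation}\label{eq:grid}
\mathcal Z_{m_1,\dots,m_d}=\prod_{S\subseteq L}(T_S)^{2^{d-1-|S|}} .
\end{equation}
If $L=[d]$, then $T_{[d]}=x^2$ and the corresponding factor is $x$.
\end{theorem}

The idea of the proof is already visible on a single square.

\begin{example}
For $P_2\square P_2$, with the vertices in lexicographic order,
\[
\mathcal K=\begin{pmatrix}
x&a_2&a_1&0\\
-a_2&x&0&-a_1\\
-a_1&0&x&a_2\\
0&a_1&-a_2&x
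\end{pmatrix}.
\]
The two routes between opposite corners have opposite signs, and $\mathcal K\mathcal K^{\mathsf T}=(x^2+a_1^2+a_2^2)I$. Hence $\mathcal Z_{2,2}=(x^2+a_1^2+a_2^2)^2$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:grid}]
Let $B_s$ be the $m_s\times m_s$ matrix with $a_s$ just above the diagonal, $-a_s$ just below it, and zeros elsewhere. Let $R_s=\diag(1,-1,1,\dots)$ have the same size. With the vertices in lexicographic order, the generalised adjacency matrix is
\[
\mathcal K=xI+\sum_{s=1}^dA_s,
\qquad
A_s=I\otimes\dots\otimes I\otimes B_s\otimes R_{s+1}\otimes\dots\otimes R_d .
\]
Each $A_s$ is skew-symmetric. Neighbouring labels on a path have opposite parity, so $R_tB_t=-B_tR_t$. For $s<t$, the tensor factors of $A_s$ and $A_t$ therefore anticommute in position $t$, and they commute in every other position. Hence $A_sA_t=-A_tA_s$. Since $R_t^2=I$, we obtain \eqref{eq:key} in the form
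\[
\mathcal K\mathcal K^{\mathsf T}
=x^2I-\Bigl(\sum_{s=1}^d A_s\Bigr)^2
=x^2I-\sum_{s=1}^d I\otimes\dots\otimes B_s^2\otimes\dots\otimes I .
\]

Let $\iota=\sqrt{-1}$. For $\theta=j\pi/(m_s+1)$ with $j\in[m_s]$, the sequence $v(p)=\iota^p\sin p\theta$ vanishes at $p=0$ and $p=m_s+1$, and satisfies
\[
v(p+1)-v(p-1)=2\iota\cos\theta\;v(p).
\]
So $(v(1),\dots,v(m_s))$ is an eigenvector of $B_s$ with eigenvalue $2\iota a_s\cos\theta$. These $m_s$ vectors form a basis, since the numbers $\cos\theta$ are distinct. Their tensor products then form an eigenbasis of $\mathcal K\mathcal K^{\mathsf T}$, and Theorem~\ref{thm:det} gives
\begin{equation}\label{eq:square}
\mathcal Z_{m_1,\dots,m_d}^2=\det(\mathcal K\mathcal K^{\mathsf T})
=\prod_{j_1=1}^{m_1}\cdots\prod_{j_d=1}^{m_d}\Biggl(x^2+\sum_{s=1}^d4a_s^2\cos^2\frac{j_s\pi}{m_s+1}\Biggr).
\end{equation}

Sort the tuples in \eqref{eq:square} by the set $S=\{s: j_s=(m_s+1)/2\}\subseteq L$. For $s\in S$ the cosine vanishes. For $s\notin S$ the values of $j_s$ come in pairs $\{j,\,m_s+1-j\}$, with $1\le j\le\lfloor m_s/2\rfloor$, which have the same squared cosine. The tuples with a given $S$ therefore contribute $(T_S)^{2^{d-|S|}}$. Thus the two sides of \eqref{eq:grid} have the same square. Both are monic polynomials in $x$, so they are equal.
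\end{proof}

We close with some consequences. For $d=3$, the formula reads
\[
\mathcal Z_{m_1,m_2,m_3}
=T_\emptyset^4\;\prod_{s\in L}T_{\{s\}}^2\prod_{\substack{s,t\in L\\ s<t}}T_{\{s,t\}}
\times\begin{cases}x&\text{if $L=[3]$,}\\ 1&\text{otherwise,}\end{cases}
\]
and the eight choices of $L$ are the eight cases of \cite[Theorem~5.1]{AA23}. When all sides are even, the partition function is the $2^{d-1}$-th power of the polynomial $T_\emptyset$. For the hypercube it is $(x^2+a_1^2+\dots+a_d^2)^{2^{d-1}}$, and in this case the rows of $\mathcal K$ are orthogonal.

Finally, the anticommutation used only that every edge of a factor joins labels of opposite parity. We may therefore replace any path by the cycle on $[2n]$ with edges $p\to p+1$ and $1\to 2n$, which is a Pfaffian orientation. The eigenvectors become $v(p)=e^{\iota p\theta}$ with $\theta=(2j-1)\pi/(2n)$ and $j\in[2n]$, and the eigenvalues become $2\iota a_s\sin\theta$. The same proof then gives the formulas of \cite[Section~3]{Aro24} for cylindrical and toroidal grids.

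\end{document}
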